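\documentclass[a4paper,11pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs,enumerate,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{propo}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\F{\mathbb{F}}
\def\P{\mathbb{P}}
\def\E{\mathscr{E}}
\def\bE{\mathbf{E}}
\def\bF{\mathbf{F}}
\def\bG{\mathbf{G}}

\title{Variation of the root number without Chowla's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\E$ be a non-isotrivial elliptic surface over $\Q$ with any number of places of multiplicative reduction, each of degree at most $2$. Under the usual bound $6$ on the degree of certain additive places, we prove that each root number occurs for a positive proportion of the fibers, even if the parameter is restricted at finitely many places of $\Q$. With the bound $3$ instead of $6$, we also obtain both signs when the non-rational multiplicative places have total degree at most $4$, or are one cubic and one quadratic place. The results are unconditional, and the proofs use no case of Chowla's conjecture. Under the parity conjecture, the rational points of all these surfaces are Zariski-dense.
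\end{abstract}

\maketitle

\section{Introduction}

The root number $W(E)\in\{\pm1\}$ of an elliptic curve $E/\Q$ is the sign in the functional equation of $L(E,s)$. It is the product of local signs $W_p(E)$, $p\leq\infty$. The parity conjecture predicts that $W(E)=(-1)^{\mathrm{rank}\,E(\Q)}$, so a curve with root number $-1$ should have infinitely many rational points.

Let $\E\to\P^1$ be an elliptic surface over $\Q$ with a section, and put
\[W_\pm(\E)=\{t\in\P^1(\Q):\E_t\text{ is smooth and }W(\E_t)=\pm1\}.\]
Both sets are expected to be infinite when $\E$ is not isotrivial. We identify a place of $\Q(T)$ with a primitive irreducible form $P\in\Z[U,V]$ and write $K_P$ for its residue field. Let $M_\E$ be the product of the places of multiplicative reduction. We call an additive place $P$ \emph{critical} if its type is
\begin{itemize}
\item $I_m^*$ with $m\geq1$; or
\item $II$, $II^*$, $IV$ or $IV^*$, and $\sqrt{-3}\notin K_P$; or
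\item $III$ or $III^*$, and $\sqrt{-1}\notin K_P$.
\end{itemize}

A \emph{window} is a non-empty open subset $\Omega$ of $\prod_{\ell\in S}\P^1(\Q_\ell)$, where $S$ is a finite set of places of $\Q$ containing $\infty$. We write $N_\pm(\E,\Omega;X)$ for the number of $t\in W_\pm(\E)\cap\Omega$ of height at most $X$. Lower bounds are meant for large $X$, with constants depending on $\E$ and $\Omega$.

\subsection{Main results}

Desjardins \cite[Theorems 1.2 and 1.3]{Des} proved that $W_+(\E)$ and $W_-(\E)$ are infinite for a large class of non-isotrivial surfaces. In that class the critical places have degree at most $6$, and $M_\E$ either has degree at most $3$ or is a product of linear forms. Our first theorem allows any number of quadratic factors.

\begin{thm}\label{thmA}
Let $\E$ be a non-isotrivial elliptic surface over $\Q$. Suppose that
\begin{enumerate}
\item every irreducible factor of $M_\E$ has degree at most $2$;
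\item every critical place has degree at most $6$.
\end{enumerate}
Then $N_\pm(\E,\Omega;X)\gg X^2$ for both signs and every window $\Omega$.
\end{thm}

The order $X^2$ is that of the total number of points of height at most $X$. The second theorem allows a cubic or quartic factor together with any number of linear ones.

\begin{thm}\label{thmB}
Let $\E$ be a non-isotrivial elliptic surface over $\Q$, and let $M'_\E$ be the product of the non-linear irreducible factors of $M_\E$. Suppose that
\begin{enumerate}
\item $\deg M'_\E\leq4$, or $M'_\E$ is the product of a cubic and a quadratic form;
\item every critical place has degree at most $3$.
\end{enumerate}
Then $N_\pm(\E,\Omega;X)\gg X$ for both signs and every window $\Omega$.
\end{thm}

Hypothesis (1) of Theorem \ref{thmB} holds for every quartic $M_\E$ and every reducible quintic $M_\E$. In both theorems the sets $W_\pm(\E)$ are dense in $\prod_{\ell\leq\infty}\P^1(\Q_\ell)$, and the parity conjecture implies that $\E(\Q)$ is Zariski-dense. Here are explicit examples.

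\begin{coro}\label{example}
Let $Q\in\Z[T]$ be squarefree and non-constant, and let
\[\E:\ y^2=x^3-3(1+3Q^2)x+2(1+3Q^2).\]
If $Q$ factors as in hypothesis (1) of Theorem \ref{thmA} or of Theorem \ref{thmB}, then the conclusion of that theorem holds for $\E$. For every $n\geq 1$, this applies to $Q=\prod_{j=1}^n(T^2+j)$ and to $Q=(T^4-T-1)\prod_{j=1}^n(T-j)$.
\end{coro}

\begin{rem}
We do not prove variation for all non-isotrivial surfaces. For instance, we cannot treat an irreducible quintic $M_\E$ or a product of two cubics. Nor do we prove that the two signs are equidistributed. The bounds on the critical places come only from Theorem \ref{greaves}, so they can be dropped under the squarefree conjecture for binary forms. The case where $M_\E$ is an irreducible cubic and some critical place has degree $4$, $5$ or $6$ is treated in \cite{Des,Hel} but not here.
\end{rem}

\subsection{Previous results}

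The subject goes back to Rohrlich \cite{Roh} and Manduchi \cite{Man}. Helfgott \cite{Hel} isolated in $W(\E_{u/v})$ the factor $\lambda(M_\E(u,v))$, where $\lambda$ is Liouville's function. Granting the squarefree conjecture, he showed that for $M_\E\neq1$ equidistribution of the root number is equivalent to Chowla's conjecture for $M_\E$. That conjecture is known in degree at most $3$ (Helfgott), for products of linear forms (Green, Tao and Ziegler), and for certain products of one quadratic form with linear forms (Frantzikinakis and Host \cite{FH}); see \cite[\S2.3]{Ter} for references. The hypothesis on $M_\E$ in \cite{Des} comes from the first two cases. As far as I know, no earlier general theorem on variation allows an unbounded number of quadratic multiplicative places, or a cubic one together with other multiplicative places.

Our approach is to multiply several root numbers $W(\E_{\varphi_i(s)})$, where the rational functions $\varphi_i$ are chosen so that each multiplicative place occurs an even number of times. Liouville's function then disappears from the product. We arrange that the local factor of the product at one prime is not constant, and the squarefree sieve gives both signs.

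Changing the sign at a single prime is the method of \cite{Man,VA,Des} for surfaces without multiplicative places; see also \cite{Diao} for isotrivial families. Sections \ref{secsieve} and \ref{secformula} adapt this method and the formulas of \cite{Hel,Des} to products, and the case $M_\E=1$ is not new. The new parts are Proposition \ref{isolate} and the constructions of Sections \ref{secquad}--\ref{secquintic}. The passage from a linear recurrence to a period, which ends the proof of Proposition \ref{isolate}, is familiar from work on sign changes of $\lambda$. In particular Ter\"av\"ainen \cite{Ter} obtained sign changes along $\prod_i((n+h_i)^2+1)$. Multiplicative relations between rational translates of a cubic number were found by Drungilas and Dubickas \cite{DD}.

\subsection{Outline of the paper}

Section \ref{secsieve} recalls the sieve. Section \ref{secformula} gives a criterion for a product of root numbers to vary. Section \ref{seccancel} shows how to cancel places of degree at most $2$ by M\"obius transformations, using a counting lemma from the appendix. The theorems are proved in Section \ref{secproofs}, and Corollary \ref{example} in Section \ref{secexample}.

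\section{The squarefree sieve}\label{secsieve}

\begin{thm}[Greaves \cite{Gre}]\label{greaves}
Let $P$ be an irreducible binary form of degree at most $6$. The number of coprime pairs $(u,v)\in[-X,X]^2$ with $p^2\mid P(u,v)$ for some prime $p>X$ is $o(X^2)$.
\end{thm}

\begin{coro}\label{sieve}
Let $\mathscr P$ be a finite set of places of $\Q(T)$ of degree at most $6$. Let $\Sigma$ be a finite set of places of $\Q$ containing $\infty$ and all primes up to $\sum_{P\in\mathscr P}\deg P$. Let $V_\infty\subset\R^2$ be a non-empty open cone. For each prime $\ell\in\Sigma$, let $V_\ell\subset\Z_\ell^2$ be a non-empty open set of primitive vectors. Then there are $\gg X^2$ coprime pairs $(u,v)\in[-X,X]^2$ that lie in every $V_\ell$ and satisfy $p^2\nmid P(u,v)$ for all $P\in\mathscr P$ and $p\notin\Sigma$.
\end{coro}

\begin{proof}
A prime $p\notin\Sigma$ excludes a proportion $\delta_p\ll p^{-2}$ of the pairs modulo $p^2$. We have $\delta_p<1$, since $\prod P$ does not vanish on all of $\P^1(\F_p)$. By the Chinese remainder theorem, at least $(c+o(1))X^2$ pairs satisfy the conditions at $\Sigma$ and at all $p\leq Y$, with $c>0$ independent of $Y$. A prime $p\leq X$ excludes $O(X^2/p^2+X)$ pairs \cite[Proposition 2.5]{Des}. With Theorem \ref{greaves}, the primes $p>Y$ therefore exclude $O(X^2/Y)+o(X^2)$ pairs. Take $Y$ large.
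\end{proof}

\section{A formula for products of root numbers}\label{secformula}

\subsection{Notations and definitions}

A \emph{system} is a finite list $\bE=(\E_1,\dots,\E_r)$ of elliptic surfaces over $\Q$, and $\sqcup$ denotes concatenation. A place is \emph{bad} if some member has bad reduction there. The roots in $\P^1(\overline\Q)$ of the bad places are the \emph{bad points}, and all other points are \emph{good}. For good $t$ put $W(\bE_t)=\prod_jW(\E_{j,t})$. Define $W_p(\bE_t)$ and $N_\pm(\bE,\Omega;X)$ accordingly.

Let $M(\bE)$ be the sum of the multiplicative places of all the members, as a divisor \emph{with coefficients in $\F_2$}. We call $\bE$ \emph{admissible} if all multiplicative and critical places of its members have degree at most $6$.

For a non-constant $\varphi\in\Q(s)$, let $\varphi^*\bE$ be the system obtained by the base change $T=\varphi(s)$. We only use maps that are unramified above the bad points. These preserve the Kodaira types. Hence $M(\varphi^*\bE)=\varphi^{-1}M(\bE)$, and the critical places of $\varphi^*\bE$ lie above those of $\bE$.

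\begin{lm}\label{transfer}
Let $\varphi_1,\dots,\varphi_n$ have degree at most $e$ and map a window $\Omega'$ into $\Omega$. Put $\bG=\bigsqcup_i\varphi_i^*\bE$. If $N_\pm(\bG,\Omega';X)\gg X^2$ for both signs, then $N_\pm(\bE,\Omega;X)\gg X^{2/e}$ for both signs.
\end{lm}

\begin{proof}
Fix a sign $\epsilon$ and discard the finitely many $s$ for which some $\varphi_i(s)$ is bad. If $W(\bG_s)\neq(-\epsilon)^n$, then $W(\bE_{\varphi_i(s)})=\epsilon$ for some $i$. Each $\varphi_i$ is at most $e$-to-one and sends points of height at most $X$ to points of height $O(X^e)$.
\end{proof}

In particular we may change the coordinate on $\P^1$ freely. In the rest of this section we assume that $\infty$ is good.

\subsection{Local root numbers}

The function $t\mapsto W_p(\E_t)$ is locally constant on the good points of $\P^1(\Q_p)$; see \cite[\S4]{Hel} and \cite[Lemma 3.2]{Des}. For $p\geq5$, Rohrlich \cite{Roh} gives
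\[W_p(E)=\begin{cases}
1&\text{for good or non-split multiplicative reduction,}\\
-1&\text{for split multiplicative reduction,}\\
(\frac{-1}p)&\text{for the types $II$, $II^*$, $I_m^*$ $(m\geq0)$,}\\
(\frac{-2}p)&\text{for the types $III$, $III^*$,}\\
(\frac{-3}p)&\text{for the types $IV$, $IV^*$.}
\end{cases}\]
A curve with non-integral $j$-invariant has split multiplicative reduction exactly when $-c_6$ is a square in $\Q_p$.

Take a minimal model $y^2=x^3-27c_4(T)x-54c_6(T)$ of $\E$. Let $P$ be a bad place, with root $\theta\in K_P$. If $P$ is additive, let $d_P\in\{-1,-2,-3\}$ be the number attached to its type above. If $P$ is multiplicative, put $d_P=-c_6(\theta)$. In that case $K_P(\sqrt{d_P})$ is the field of the tangents at the node. So in all cases $d_P$ is preserved, up to squares, by our base changes. If $P$ has type $I_m^*$ with $m\geq1$, let $e_P\in K_P^*$ be the value of $-c_6(T)/(T-\theta)^3$ at $\theta$.

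Let $p$ be large and let $t\in\P^1(\Q_p)$ be good. The bad points are $p$-integral and pairwise incongruent. If $t$ is congruent to none of them, then $W_p(\E_t)=1$. Otherwise, by Hensel's lemma, there are a unique bad place $P$ and a unique embedding $K_P\subset\Q_p$ with $n=\nu_p(t-\theta)\geq1$.

\begin{lm}\label{local}
In this situation the following hold.
\begin{enumerate}[(a)]
\item If $P$ is multiplicative, then $W_p(\E_t)=-(\frac{d_P}p)$.
\item If $P$ is additive, and $n=1$ or $P$ is not critical, then $W_p(\E_t)=(\frac{d_P}p)^n$.
\item If $P$ is additive and $p\equiv1\bmod24$, then $W_p(\E_t)=-1$ exactly when $P$ has type $I_m^*$ with $m\geq1$ and $e_P(t-\theta)$ is a square in $\Q_p$.
\end{enumerate}
\end{lm}

\begin{proof}
The type of $\E_t$ at $p$ is obtained from the type of $\E$ at $P$ by a base change with ramification index $n$ \cite[Lemma 3.3]{Des}. This gives (a), and (b) for $n=1$.

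Suppose that $P$ is additive and not critical. Type $I_0^*$ gives $I_0^*$ for odd $n$ and $I_0$ for even $n$. For the types $II$, $II^*$, $IV$, $IV^*$ we have $(\frac{-3}p)=1$, because $K_P\subset\Q_p$. The first two give $II$, $II^*$ or $I_0^*$ for odd $n$, and all the remaining cases give $IV$, $IV^*$ or $I_0$. For the types $III$, $III^*$ we have $(\frac{-1}p)=1$. They give $III$ or $III^*$ for odd $n$, and $I_0^*$ or $I_0$ for even $n$. This proves (b).

If $p\equiv1\bmod24$, only split multiplicative reduction gives the sign $-1$. At a place of type $I_m^*$ with $m\geq 1$ we have $-c_6(t)\in e_P(t-\theta)^3(1+p\Z_p)$, and (c) follows.
\end{proof}

We call $p$ \emph{split for $\bE$} if
\begin{itemize}
\item $p\equiv1\bmod24$ and Lemma \ref{local} applies to every member;
\item the bad points of $\bE$ are $p$-integral and pairwise incongruent;
\item $p$ splits completely in all the fields $K_P(\sqrt{d_P})$ and $K_P(\sqrt{e_P})$.
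\end{itemize}
Given finitely many systems and a number field, infinitely many primes are split for these systems and split completely in that field. For a split $p$ we view the bad points in $\Z_p$.

For a sum $D$ of bad places, let $\chi_D(t)\in\F_2$ count the roots of $D$ congruent to $t$ modulo $p$. Call $t\in\P^1(\Q_p)$ \emph{clean for $\bE$} if there is no bad point $\theta$ for which $t-\theta$ is a square lying in $p\Z_p$. Clean points are good, and Lemma \ref{local} gives
\begin{equation}\label{clean}
W_p(\bE_t)=(-1)^{\chi_{M(\bE)}(t)}\qquad\text{for $p$ split and $t$ clean.}
\end{equation}

\subsection{A criterion for variation}

\begin{propo}\label{criterion}
Let $\bE$ be admissible with $M(\bE)=0$, and let $\Omega\subset\prod_{\ell\in S}\P^1(\Q_\ell)$ be a window. Suppose that, for some prime $p\notin S$,
\begin{enumerate}
\item every $d_P$ of every member is a square in $K_P\otimes\Q_p$;
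\item $W_p(\bE_t)$ takes both values on the good points of $\P^1(\Q_p)$.
\end{enumerate}
Then $N_\pm(\bE,\Omega;X)\gg X^2$ for both signs.
\end{propo}

\begin{proof}
For $\ell\leq\infty$ put
\[w_\ell(u,v)=W_\ell(\bE_{u/v})\prod_j\ \prod_{P\text{ bad for }\E_j}\ \prod_{\mathfrak l\mid\ell}(d_{j,P},\,u-\theta_Pv)_{\mathfrak l},\]
where the last factors are Hilbert symbols at the places $\mathfrak l$ of $K_P$. By Hilbert reciprocity, $W(\bE_{u/v})=\prod_\ell w_\ell(u,v)$ for coprime $u,v$ with $u/v$ good.

Let $\mathscr P$ be the set of places that are multiplicative or critical for some member. Let $\Sigma\supset S\cup\{p\}$ be a sufficiently large finite set. Suppose that $\ell\notin\Sigma$ and that $\ell^2\nmid P(u,v)$ for all $P\in\mathscr P$. We claim that $w_\ell(u,v)=1$.

If $u/v$ is not congruent to a bad point, every factor is $1$. Otherwise only one pair $(P,\mathfrak l)$ contributes. Its Hilbert symbol is $(\frac{d_{j,P}}\ell)^n$ with $n=\nu_\ell(P(u,v))$. By Lemma \ref{local}(a) and (b), the total contribution of $\E_j$ is $-1$ if $P$ is multiplicative for $\E_j$, and $1$ otherwise. The claim follows from $M(\bE)=0$.

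Each $w_\ell$ is locally constant where $u/v$ is good. For $\ell\in\Sigma\setminus\{p\}$ choose $V_\ell$ as in Corollary \ref{sieve} on which $w_\ell$ is defined and constant, in such a way that $\prod_{\ell\in S}V_\ell$ maps into $\Omega$. By (1) we have $w_p=W_p$. So by (2) we can choose $V_p$ with $w_p$ constant of either sign. Corollary \ref{sieve} concludes the proof.
\end{proof}

\section{Cancellation of the multiplicative places}\label{seccancel}

Write $\tau_h(s)=s+h$. A place of degree at most $2$, other than $\infty$, is the zero set of a unique polynomial $(T-r)^2-\delta$, where $r\in\Q$ and $\delta\in\Q$ is zero or a non-square. We denote this place by $[r,\delta]$.

Let $P_i=[\rho_i,\Delta_i]$, $1\leq i\leq k$, be distinct. Put $q_i=(T-\rho_i)^2-\Delta_i$ and $D=P_1+\dots+P_k$. If $\theta,\bar\theta$ are the roots of $q_i$ and $z\in\Q$ is not one of them, then
\begin{equation}\label{inverse}
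\frac1{\theta-z}=\frac{\bar\theta-z}{q_i(z)}.
\end{equation}

The next proposition separates one place from all the others, at the price of a translate.

\begin{propo}\label{isolate}
Let $Z\subset\Q$ be an infinite set containing no root of $D$. For each $i$ there are an integer $a_i\geq1$ and a finite set $\Phi_i\subset\mathrm{PGL}_2(\Q)$, with $g(\infty)\in Z$ for all $g\in\Phi_i$, such that
\[\sum_{g\in\Phi_i}g^{-1}D=P_i+\tau_{a_i}^{-1}P_i\]
as divisors with coefficients in $\F_2$.
\end{propo}

\begin{proof}
Let $\Lambda=\F_2[Y^r:r\in\Q]$ be the group algebra of $\Q$. It is a domain, and its fraction field $L$ carries a degree function $\deg:L^*\to\Q$. Let $\mathscr D$ be the $\F_2$-vector space with basis the places $[r,\delta]$. Translations make it a free $\Lambda$-module with basis $e_\delta=[0,\delta]$, where $[r,\delta]=Y^re_\delta$.

Let $I\subset\mathscr D$ be spanned by the $g^{-1}D$ with $g(\infty)\in Z$. Affine maps fix $\infty$, so they preserve $I$. In particular $I$ is a $\Lambda$-submodule. The dilation by $c\in\Q^*$ sends $f(Y)e_\delta$ to $f(Y^c)e_{c^2\delta}$. Hence $e_\delta$ is torsion in $\mathscr D/I$ if and only if $e_{c^2\delta}$ is.

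It suffices to show that every $e_{\Delta_i}$ is torsion. Indeed, suppose it is killed by a non-zero $f\in\F_2[Y^{\pm1/N}]$. The quotient of this ring by $f$ is finite, so $f$ divides $1+Y^{-a_i}$ for some integer $a_i\geq1$. Then $P_i+\tau_{a_i}^{-1}P_i\in I$.

Suppose therefore that the set $J$ of those $i$ for which $e_{\Delta_i}$ is not torsion is non-empty.

\emph{Step 1: choice of relations.} For $i\neq j$ put
\[R_{ij}=\frac{q_i}{q_j},\qquad\kappa_{ij}=\frac{q_i'q_j-q_iq_j'}{2q_j}.\]
The functions $1,R_{ij},\kappa_{ij}$ are linearly independent. Otherwise we would have $q_i'q_j-q_iq_j'=\alpha q_j+\beta q_i$ with $\alpha,\beta\in\Q$. As $q_i$ and $q_j$ are coprime, $q_i$ would divide $q_i'-\alpha$, which has degree $1$.

Thus any line contains the point $(R_{ij}(z),\kappa_{ij}(z))$ for only finitely many $z$. For any $n$ we can then choose $z_1,\dots,z_n\in Z$, one at a time, with the following property for all $i\neq j$: the $n$ points $(R_{ij}(z_a),\kappa_{ij}(z_a))$ are distinct, and no two chords with four distinct endpoints among them are parallel.

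Let $B_m$ be the set of numbers $\pm\prod p^{e_p}$ with $|e_p|\leq m$, where $p$ runs over the primes occurring in the rational numbers $q_i(z_a)$. Choose $m_0$ such that all $q_i(z_a)$ lie in $B_{m_0}$. Then choose $m$ such that $|B_{m+3m_0}|\leq2|B_m|$, and put $H=B_{m+m_0}$.

For $c\in B_m$ and $z=z_a$, the map $g(s)=z+c/s$ sends $\infty$ into $Z$. By \eqref{inverse},
\begin{equation}\label{edge}
g^{-1}D=\sum_{i=1}^kY^{r_i}e_{h_i^2\Delta_i}\in I,\qquad h_i=\frac c{q_i(z)}\in H,\quad r_i=-\frac{c\,q_i'(z)}{2q_i(z)}.
\end{equation}

\emph{Step 2: comparison of degrees.} In $(\mathscr D/I)\otimes_\Lambda L$ the vector $e_{h^2\Delta_i}$ is non-zero exactly when $i\in J$. Since $L$ is infinite, some $L$-linear form $\omega$ on this space is non-zero on all $e_{h^2\Delta_i}$ with $i\in J$ and $h\in H$. For these put $f_i(h)=\deg\omega(e_{h^2\Delta_i})$, and extend $f_i$ arbitrarily to $\Q^*$.

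Apply $\omega$ to \eqref{edge}. We get a vanishing sum of non-zero terms indexed by $J$, so two of them have the same degree. Thus for every $(c,a)$ there are $i\neq j$ in $J$ with $f_i(h_i)-f_j(h_j)=r_j-r_i$. With $h=h_i$, this reads
\[f_i(h)-f_j\bigl(hR_{ij}(z_a)\bigr)=h\,\kappa_{ij}(z_a).\]
For fixed $i,j$, Lemma \ref{count} shows that this equation has $O(n^{3/4}|H|)$ solutions $(h,a)$. Each of them determines $c$. Hence $n|B_m|\ll k^2n^{3/4}|B_m|$ with an absolute constant, which is false for large $n$.
\end{proof}

\section{Proof of Theorems \ref{thmA} and \ref{thmB}}\label{secproofs}

We fix a window $\Omega\subset\prod_{\ell\in S}\P^1(\Q_\ell)$ and assume that $\infty$ is good.

\subsection{The case $M_\E=1$}\label{secone}

The $j$-invariant has a pole, so there is a bad point $\theta$ of type $I_m^*$ with $m\geq1$. Let $p\notin S$ be split for $\E$. By Lemma \ref{local}(c), $W_p(\E_{\theta+p})=1$ and $W_p(\E_{\theta+p^2})=-1$. Proposition \ref{criterion} applies.

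\subsection{Linear and quadratic places}\label{secquad}

The following statement completes the proof of Theorem \ref{thmA}.

\begin{thm}\label{systems}
Let $\bE$ be an admissible system such that $M(\bE)$ is non-zero and consists of places of degree at most $2$. Then $N_\pm(\bE,\Omega;X)\gg X^2$ for both signs.
\end{thm}

\begin{proof}
Write $M(\bE)=D=P_1+\dots+P_k$ as in Section \ref{seccancel}. Let $Z$ be the set of good rational numbers in $\Omega$. With $a_i$ and $\Phi_i$ from Proposition \ref{isolate}, put $\bF_i=\bigsqcup_{g\in\Phi_i}g^*\bE$. Then $\infty$ is good for $\bF_i$, and
\[M(\bF_i)=P_i+\tau_{a_i}^{-1}P_i.\]
Let $\theta_1,\bar\theta_1$ be the roots of $q_1$; they coincide if $P_1$ is linear. Take a large prime $p\notin S$ that is split for $\bE,\bF_1,\dots,\bF_k$. We may assume that the non-zero numbers $a_i$ and $a_1+\theta_1-\bar\theta_1$ are $p$-adic units.

\emph{Step 1: a system $\bG$ with $M(\bG)=0$.} By weak approximation choose $z\in Z\cap\Z_p$ as follows. If $P_1$ is quadratic, require $\nu_p(z-\theta_1)=1$. If $P_1$ is linear, require that $z$ is not congruent to a bad point of $\bE$. Put
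\[g(s)=z+\frac1s,\qquad\eta=\frac1{\bar\theta_1-z}\in\Z_p^*,\qquad\beta_i(s)=z+q_i(z)s,\]
except that we take $\beta_1(s)=\theta_1+p(s-\eta)$ if $P_1$ is linear. In all cases $\beta_i^{-1}P_i=g^{-1}P_i$, by \eqref{inverse}. The slope $\alpha_i$ of $\beta_i$ is a unit for $i\geq2$, while $\nu_p(\alpha_1)=1$.

Put $h_i=a_i/\alpha_i$, so that $\beta_i(s+h_i)=\beta_i(s)+a_i$. Then $\nu_p(h_1)=-1$ and the other $h_i$ are units. For $A\subset\{1,\dots,k\}$ put $h_A=\sum_{i\in A}h_i$. Define
\[\bG=\bigsqcup_A(g\tau_{h_A})^*\bE\ \sqcup\ \bigsqcup_{i=1}^k\ \bigsqcup_{A\not\ni i}(\beta_i\tau_{h_A})^*\bF_i.\]
We have $M(\beta_i^*\bF_i)=g^{-1}P_i+\tau_{h_i}^{-1}g^{-1}P_i$. So each of the two parts contributes $\sum_A\sum_i\tau_{h_A}^{-1}g^{-1}P_i$ to $M(\bG)$, and $M(\bG)=0$.

The system $\bG$ consists of pullbacks of $\bE$ by M\"obius maps that send $\infty$ into $\Omega$. It is therefore admissible and satisfies condition (1) of Proposition \ref{criterion}. Moreover, all these maps send some window $\Omega'$ around $\infty$ into $\Omega$. By Proposition \ref{criterion} and Lemma \ref{transfer}, it remains to show that $W_p(\bG_s)$ is not constant.

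\emph{Step 2: the local sign.} Call $s\in\Z_p$ \emph{usable} if every $g(s+h_A)$ is clean for $\bE$ and every $\beta_i(s+h_A)$ with $i\notin A$ is clean for $\bF_i$. Write $\chi_i=\chi_{P_i}$. For usable $s$, \eqref{clean} gives $W_p(\bG_s)=(-1)^{m(s)}$, where
\[m(s)=\sum_A\sum_{i=1}^k(\chi_i\circ g+\chi_i\circ\beta_i)(s+h_A)\in\F_2.\]
For $i\geq2$, the maps $g$ and $\beta_i$ lie in $\mathrm{PGL}_2(\Z_p)$ and pull $P_i$ back to the same place. Hence $\chi_i\circ g=\chi_i\circ\beta_i$, and these terms vanish.

The function $\chi_1\circ\beta_1$ is constant on the cosets of $\Z_p$ in $\Q_p$, since $p\mid\alpha_1$. The function $\chi_1\circ g$ is the indicator of $\eta+p\Z_p$, plus the indicator of $\Q_p\setminus\Z_p$ if $P_1$ is quadratic. So for $s\in\Z_p$,
\[m(s)=\text{constant}+\#\{A\subset\{2,\dots,k\}:s+h_A\equiv\eta\bmod p\}.\]
If $\zeta\in\overline\F_2$ is a primitive $p$-th root of unity, then
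\[\sum_{s\bmod p}m(s)\zeta^s=\zeta^\eta\prod_{i=2}^k(1+\zeta^{-h_i})\neq0.\]
Thus $m$ is a non-constant function of $s$ modulo $p$.

\emph{Step 3: every class modulo $p$ contains a usable point.} Fix $s_0\in\Z_p$ and write $s=s_0+pw$ with $w\in\Z_p$. For each map $\gamma$ in the definition of usability and each corresponding bad point $\theta$, we need $\gamma(s)-\theta$ not to be a square lying in $p\Z_p$. This certainly holds if its valuation is at most $1$. The number $n_0$ of conditions does not depend on $p$. There are three cases.

(i) Let $\gamma=\beta_i\tau_{h_A}$ with $i\geq2$, or $\gamma=g\tau_{h_A}$ with $1\notin A$. Then $\gamma$ is affine with unit slope, or lies in $\mathrm{PGL}_2(\Z_p)$. So $\gamma(s)\equiv\theta\bmod p^2$ for at most one class of $w$ modulo $p$.

(ii) Let $\gamma=g\tau_{h_A}$ with $1\in A$. Then $\gamma(s)\equiv z+1/h_1\bmod p^2$. If $P_1$ is linear, this is not congruent to a bad point. If $P_1$ is quadratic, only $\theta=\theta_1$ matters, and
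\[z+\frac1{h_1}-\theta_1=\frac{(z-\theta_1)(a_1+z-\bar\theta_1)}{a_1}\]
has valuation $1$.

(iii) Let $\gamma=\beta_1\tau_{h_A}$. Then $\gamma(s)-\theta=p\alpha_1(w-w')$ for some $w'\in\Q_p$. If $w'\notin\Z_p$, the valuation is at most $1$. Otherwise it suffices that $(\alpha_1/p)(w-w')$ is a quadratic non-residue modulo $p$.

Altogether, it is enough that $(\alpha_1/p)(w-w_j)$ is a non-residue for $n\leq n_0$ given distinct classes $w_j$. By Weil's bound for character sums, this holds for $2^{-n}p+O_{n_0}(\sqrt p)$ classes $w$. That number is positive for large $p$.
\end{proof}

\subsection{One cubic or quartic place}\label{secquartic}

We turn to Theorem \ref{thmB}. By Theorem \ref{thmA} we may assume that $M'_\E$ has a factor of degree $3$ or $4$. In this subsection $M'_\E$ is irreducible. Let $F$ be $M'_\E(T,1)$ if this is quartic, and $T\,M'_\E(T,1)$ if it is cubic. Let $\vartheta_1,\dots,\vartheta_4$ be the roots of $F$, with $\vartheta_1$ a root of $M'_\E$.

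\emph{Step 1: the coordinate.} Let $t_0$ be a good rational number in $\Omega$ with $F(t_0)\neq0$. In the coordinate
\[\frac1{T-t_0}-\frac14\sum_j\frac1{\vartheta_j-t_0},\]
the roots become numbers $\theta_j$ with sum $0$, and we may replace $F$ by $\prod(T-\theta_j)=T^4+aT^2+bT+c$. We claim that for all but finitely many $t_0$,
\begin{equation}\label{generic}
a\neq0,\qquad F(-\theta_1)\neq0,\qquad t^*=-\theta_1+\Bigl(\sum_{j\geq2}\frac1{\theta_j+\theta_1}\Bigr)^{-1}\text{ is good.}
\end{equation}
All these quantities are rational functions of $t_0$. Let $t_0\to\vartheta_1$ in $\mathbb C$ and put $n=1/(\vartheta_1-t_0)$. Then $\theta_1\sim3n/4$ and $\theta_j\sim-n/4$ for $j\geq2$. So $a\sim-3n^2/8$, no $\theta_j+\theta_1$ vanishes identically, and $t^*\sim-7n/12$. In the original coordinate, $t^*$ is the point $\vartheta_1-4/n+o(1/n)$, which is not constant. This proves the claim.

We fix such a $t_0$ and use the new coordinate. Now $\infty$ is good and lies in $\Omega$.

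\emph{Step 2: four maps from a conic.} We have the identity
\[F(T)=F(r)+F'(r)(T-r)+(T-r)^2\bigl((T+r)^2+2r^2+a\bigr).\]
So if $F(r)\neq0$, the projective conic
\[C_r:\ (x+r)^2+2r^2+a+F'(r)y+F(r)y^2=0\]
contains the point $\pi_j=(\theta_j,1/(\theta_j-r))$ for each $j$. It has the commuting involutions $\sigma:x\mapsto-2r-x$ and $\sigma':y\mapsto-F'(r)/F(r)-y$. Put
\[\varphi_1=x,\qquad\varphi_2=\varphi_1\sigma,\qquad\varphi_3=r+1/y,\qquad\varphi_4=\varphi_3\sigma'.\]
If $C_r$ is smooth, these maps have degree $2$. Their fibers above $\theta_j$ are
\begin{equation}\label{fibers}
\{\pi_j,\sigma'\pi_j\},\quad\{\sigma\pi_j,\sigma\sigma'\pi_j\},\quad\{\pi_j,\sigma\pi_j\},\quad\{\sigma'\pi_j,\sigma\sigma'\pi_j\}.
\end{equation}

Set $x=r(\tilde x-1)$ and $y=\tilde y/r$. As $r\to\infty$ in any $\Q_\ell$, the conic tends to the smooth conic $\tilde x^2+(\tilde y+2)^2=2$, and the functions $\varphi_i/r$ tend to
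\[\tilde x-1,\qquad-\tilde x-1,\qquad1+\frac1{\tilde y},\qquad1-\frac1{\tilde y+4}.\]
These four functions are unramified above $0$, and none vanishes at the point $(1/5,-3/5)$. This has two consequences when $|r|_\ell$ is large for all $\ell\in S$. First, $C_r$ is smooth, and the branch values of the $\varphi_i$ are near $\infty$, hence good. Second, by the implicit function theorem, some non-empty open set $\Omega'\subset\prod_{\ell\in S}C_r(\Q_\ell)$ is mapped into $\Omega$ by all four $\varphi_i$.

\emph{Step 3: rational points.} The projective change of variables $x_1=r+1/y$, $y_1=r^2-(x+r)/y$ turns $C_r$ into
\[y_1^2+ax_1^2+bx_1+c=2r^2(y_1-x_1^2).\]
Both sides equal $(y_1+a/6)^2$ if
\[x_1=\frac{36c-a^2-24aw^2}{48aw-36b},\qquad y_1=x_1^2+2(x_1+w)^2,\qquad r=r(w)=\frac{y_1+a/6}{2(x_1+w)}.\]
So $C_{r(w)}$ has a rational point for all but finitely many $w\in\Q$. As $w\to\infty$ we have $x_1\sim-w/2$ and $r(w)\sim3w/4$.

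\emph{Step 4: an auxiliary prime.} Since $r(w)$ is not constant and $r(\infty)=\infty$, there is $w_0\in\overline\Q$ with $r(w_0)=-\theta_1$. On $C_{-\theta_1}$ we have
\[\varphi_1(\pi_1)=\varphi_2(\pi_1)=\varphi_3(\pi_1)=\theta_1,\qquad\varphi_4(\pi_1)=t^*.\]
This conic is smooth. Otherwise $\pi_1$, which lies on $x+r=0$, would be its center. It would then be fixed by $\sigma'$, giving $t^*=\theta_1$ and contradicting \eqref{generic}.

Choose an algebraic point $\pi'$ of $C_{-\theta_1}$ at which all four $\varphi_i$ are good. Let $p\notin S$ be split for $\E$ and such that $w_0$ and $\pi'$ are defined over $\Q_p$. Take $p$ so large that $t^*$ and the $\varphi_i(\pi')$ are not congruent to bad points. Then $\prod_iW_p(\E_{\varphi_i(\pi)})$ equals $1$ at $\pi=\pi'$. By Lemma \ref{local}(a), it equals $(-1)^3$ at the $\Q_p$-points $\pi\neq\pi_1$ close to $\pi_1$. By smoothness and local constancy, it takes both values on $C_{r(w)}(\Q_p)$ for all $w\in\Q_p$ close to $w_0$.

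\emph{Step 5: conclusion.} Choose $w\in\Q$ close to $w_0$ at $p$ and large at every $\ell\in S$. Identify $C_{r(w)}$ with $\P^1$ over $\Q$, and put $\bG=(\varphi_1^*\E,\dots,\varphi_4^*\E)$. By \eqref{fibers}, the places above $M'_\E$ have degree at most $4$ and cancel in $M(\bG)$. The other multiplicative places have degree at most $2$, and the critical places have degree at most $6$. So $\bG$ is admissible.

If $M(\bG)\neq0$, apply Theorem \ref{systems}. If $M(\bG)=0$, apply Proposition \ref{criterion} with the prime of Step 4; its condition (1) is inherited from $\E$. In both cases $N_\pm(\bG,\Omega';X)\gg X^2$, and Lemma \ref{transfer} gives $N_\pm(\E,\Omega;X)\gg X$.

\subsection{One cubic and one quadratic place}\label{secquintic}

Choose a coordinate in which $\infty$ is good and lies in $\Omega$. Let $F$ be the monic quintic polynomial defining $M'_\E$. Taking the polynomial part of a square root gives
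\[(T-4)\,\epsilon^5F(T/\epsilon)=\xi_\epsilon(T)^2-q_\epsilon(T),\]
where $\xi_\epsilon,q_\epsilon\in\Q[\epsilon][T]$, $\xi_\epsilon$ is a monic cubic, and $\deg q_\epsilon\leq2$. At $\epsilon=0$,
\[\xi_0=T^3-2T^2-2T-4,\qquad q_0=20T^2+16T+16.\]
Parametrize the conic $y^2=q_\epsilon(T)$ by the slope $s$ of the lines through its rational point $(4,\xi_\epsilon(4))$. This gives $T=\psi_\epsilon(s)$, with
\[\psi_0(s)=\frac{4(s-4)(s-6)}{s^2-20}.\]
We take $\epsilon\in\Q^*$ small at every place of $S$, and put $\varphi=\psi_\epsilon/\epsilon$. This map has degree $2$.

For a fixed algebraic number $t$, the equation $\varphi(s)=t$ has two distinct solutions
\[s_\pm(t)=A_\pm(t)+O(\epsilon^2),\qquad A_\pm(t)=5\pm1+\epsilon(\lambda_\pm t+\mu_\pm),\]
where $\lambda_\pm\neq0$ and $\mu_\pm$ are rational constants. In particular $\varphi$ is unramified above the bad points. If $\theta$ is a root of $F$, the points $(\epsilon\theta,\pm\xi_\epsilon(\epsilon\theta))$ lie on the conic. Hence
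\begin{equation}\label{splitroots}
s_\pm(\theta)=\frac{\pm\xi_\epsilon(\epsilon\theta)-\xi_\epsilon(4)}{\epsilon\theta-4}\in\Q(\theta).
\end{equation}

Let $g_\pm$ be the M\"obius map sending $s_\pm(\theta)$ to $\theta$ for the three roots $\theta$ of the cubic factor. It is Galois invariant, so it is defined over $\Q$. As $\epsilon\to0$ in any completion, $A_\pm^{-1}s_\pm(\theta)\to\theta$, and so $g_\pm A_\pm$ tends to the identity. It follows that $g_\pm(s)\to\infty$ when $s$ stays away from $5\pm1$. Thus $\varphi(0)$, $g_+(0)$ and $g_-(0)$ lie in $\Omega$, and the three maps send some window $\Omega'$ into $\Omega$.

Put $\bG=(\varphi^*\E,g_+^*\E,g_-^*\E)$. The places above the cubic one have degree $3$ and cancel in $M(\bG)$. By \eqref{splitroots}, the other multiplicative places have degree at most $2$. The critical places have degree at most $6$, so $\bG$ is admissible.

To see that $M(\bG)\neq0$, let $t$ be a complex root of the quadratic factor and put $s=s_+(t)$. Then $\varphi(s)=t$ is a multiplicative point. The point $g_-(s)$ is near $\infty$, hence good. The point $g_+(s)$ is near $t$. It is different from $t$, because the equation $\varphi=g_+$ has at most three solutions, and these are the three points used to define $g_+$. So $g_+(s)$ is good too, and the place of $s$ occurs exactly once in $M(\bG)$.

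Theorem \ref{systems} and Lemma \ref{transfer} now complete the proof of Theorem \ref{thmB}.\qed

\section{Families with arbitrarily many multiplicative places}\label{secexample}

The surfaces of Corollary \ref{example} are a variant of those in \cite[Corollary 1.4]{Des}, twisted so that the factors of $Q$ become multiplicative.

\begin{proof}[Proof of Corollary \ref{example}]
With $A=1+3Q^2$ we have $\Delta=5184A^2Q^2$ and $j=576A/Q^2$. So $\E$ is not isotrivial, and the factors of $Q$ have type $I_2$.

At a factor $P$ of $A$, the function $j$ is regular and the valuation of $\Delta$ is even. The type is therefore $I_0$, $I_0^*$, $II$, $II^*$, $IV$ or $IV^*$. Moreover $Q^{-2}=-3$ in $K_P$, so $P$ is not critical. At infinity $j$ is regular and $6\mid\deg\Delta$, so the type is $I_0$ or $I_0^*$.

Hence $M_\E$ is the form attached to $Q$, and there is no critical place.
\end{proof}

\appendix

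\section{A counting lemma}

The proof below follows the reduction to $4$-cycles used by Chung \cite{Chu} for subgraphs of the hypercube.

\begin{lm}\label{count}
Let $v_a=(R_a,\kappa_a)\in\Q^*\times\Q$ for $1\leq a\leq n$. Suppose that $\det(v_a-v_{a'},v_b-v_{b'})\neq0$ whenever $a,a',b,b'$ are distinct. Let $H\subset\Q^*$ be a finite non-empty set such that $H'=\bigcup_a(R_aH\cup R_a^{-1}H)$ has at most $2|H|$ elements. Then for any functions $f,\tilde f:\Q^*\to\Q$, the equation
\[f(h)-\tilde f(hR_a)=h\kappa_a\]
has $O(n^{3/4}|H|)$ solutions $(h,a)$ with $h\in H$. The implied constant is absolute.
\end{lm}

\begin{proof}
Let $N$ be the number of solutions. By Cauchy--Schwarz, there are at least $N^2/(2|H|)-N$ ordered pairs of distinct solutions $(h_1,a)$, $(h_2,b)$ with $h_1R_a=h_2R_b$. In such a pair $a\neq b$, and $h_1=h_0R_b$, $h_2=h_0R_a$ for some $h_0\in H'$. Subtracting the two equations gives
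\[f(h_0R_a)-f(h_0R_b)=h_0\det(v_a,v_b).\]
For fixed $h_0$, the pairs $\{a,b\}$ satisfying this identity form a graph on $n$ vertices. Summing the identity around a $4$-cycle $a,b,a',b'$ would give $\det(v_a-v_{a'},v_b-v_{b'})=0$. So two vertices have at most one common neighbor, and by Cauchy--Schwarz the graph has $O(n^{3/2})$ edges. Therefore $N^2/(2|H|)-N\ll n^{3/2}|H|$, and the bound follows.
\end{proof}

\begin{thebibliography}{Man95}

\bibitem[Chu92]{Chu} F.~R.~K. Chung. Subgraphs of a hypercube containing no small even cycles. {\em J. Graph Theory}, 16:273--286, 1992.

\bibitem[Des16]{Des} J.~Desjardins. On the variation of the root number in families of elliptic curves. arXiv:1610.07440, 2016.

\bibitem[Dia26]{Diao} Y.~Diao. Average root numbers in two isotrivial families of elliptic curves. arXiv:2608.10702, 2026.

\bibitem[DD03]{DD} P.~Drungilas and A.~Dubickas. Multiplicative dependence of shifted algebraic numbers. {\em Colloq. Math.}, 96:75--81, 2003.

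\bibitem[FH17]{FH} N.~Frantzikinakis and B.~Host. Higher order Fourier analysis of multiplicative functions and applications. {\em J. Amer. Math. Soc.}, 30:67--157, 2017.

\bibitem[Gre92]{Gre} G.~Greaves. Power-free values of binary forms. {\em Quart. J. Math. Oxford Ser. (2)}, 43:45--65, 1992.

\bibitem[Hel04]{Hel} H.~A. Helfgott. On the behaviour of root numbers in families of elliptic curves. arXiv:math/0408141.

\bibitem[Man95]{Man} E.~Manduchi. Root numbers of fibers of elliptic surfaces. {\em Compositio Math.}, 99:33--58, 1995.

\bibitem[Roh93]{Roh} D.~E. Rohrlich. Variation of the root number in families of elliptic curves. {\em Compositio Math.}, 87:119--151, 1993.

\bibitem[Ter24]{Ter} J.~Ter\"av\"ainen. On the Liouville function at polynomial arguments. {\em Amer. J. Math.}, 146:1115--1167, 2024.

\bibitem[VA11]{VA} A.~V\'arilly-Alvarado. Density of rational points on isotrivial rational elliptic surfaces. {\em Algebra \& Number Theory}, 5:659--690, 2011.

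\end{thebibliography}

\end{document}
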